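\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\begin{frontmatter}

\title{Semihereditary orders over Pr\"{u}fer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a Pr\"{u}fer domain of arbitrary Krull dimension, let $F$ be its
quotient field, and let $Q$ be a central simple $F$-algebra. Gr\"{a}ter showed
that $D$ need not be the center of a Pr\"{u}fer order in $Q$. We settle the
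corresponding existence problem for semihereditary orders. If $F$ is countable,
or if the exponent of $Q$ is a unit of $D$, then every finitely generated
$D$-order in $Q$ lies in a semihereditary maximal $D$-order. The general answer
is negative: for each prime $p$ there is a division algebra of degree $p$, over
the quotient field of a one-dimensional B\'{e}zout domain $D$ of cardinality
$\aleph_1$, that contains no semihereditary order with center $D$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

This paper concerns the existence of semihereditary orders with a prescribed
center in a central simple algebra. Such orders exist over Dedekind domains
\cite{AG} and over valuation rings \cite{BG,Du,G1,HMW}. We consider an arbitrary
Pr\"{u}fer domain, with no restriction on its Krull dimension or on the number
of maximal ideals containing a given element. We prove two existence theorems,
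the first of which allows wild ramification and defect, and we show by an
example that there is no unconditional one. Precise statements follow once the
terminology has been fixed.

For a ring $R$, we write $J(R)$ for its Jacobson radical and $U(R)$ for its group
of units. The ring is \textit{right semihereditary} if its finitely generated
right ideals are projective, and \textit{semihereditary} if this holds on both
sides. It is \textit{B\'{e}zout} if its finitely generated one-sided ideals are
principal. A \textit{Pr\"{u}fer domain} is a commutative semihereditary domain;
its localizations at maximal ideals are valuation rings. The residue field of a
valuation ring $V$ is written $\overline{V}$.

Throughout, $D$ is a Pr\"{u}fer domain with quotient field $F$, and $Q$ is a
finite-dimensional central simple $F$-algebra, with reduced norm $\Nrd$ and
reduced trace $\Trd$. The \textit{exponent} of $Q$ is the order of its class in
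the Brauer group. By an \textit{order} we mean a subring $A$ of $Q$ with
$D\subseteq A$ and $AF=Q$; its center is $A\cap F$. An order that is integral over
$D$ is a \textit{$D$-order}, and has center $D$. A $D$-order is \textit{finite} if
it is finitely generated as a $D$-module, and \textit{maximal} if no other
$D$-order contains it. An order is a \textit{Pr\"{u}fer order} \cite{AD} if each
finitely generated one-sided ideal containing a unit of $Q$ is a progenerator.
Pr\"{u}fer orders are semihereditary. A \textit{Dubrovin valuation ring} is a
B\'{e}zout order $B$ for which $B/J(B)$ is simple Artinian.

The problem we address is the following: \textit{must $Q$ contain a
semihereditary order with center $D$?} Two observations put it in context.
First, Pr\"{u}fer domains are the natural base rings, because a semihereditary
order that is integral over its center has a Pr\"{u}fer domain as its center
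\cite[Theorem 1.3]{MMUZ}. Second, there is no local obstruction. Every valuation
ring $V$ of $F$ is the center of a Dubrovin valuation ring of $Q$ \cite{BG,Du},
and also of a B\'{e}zout $V$-order \cite{G1,HMW}. These orders are seldom finitely
generated, however, and it is not clear that they can be patched together.
Marubayashi, Miyamoto and Ueda \cite{MMU} asked whether $D$ is always the center
of a Pr\"{u}fer order, and Gr\"{a}ter \cite{G2} showed that it is not. This
leaves the wider class of semihereditary orders, for which we know of neither a
general existence theorem nor a counterexample in the literature.

In Section~\ref{sec:general}, we recast semiheredity as the solvability of
certain equations, and show that the problem depends only on the Brauer class of
$Q$.

In Section~\ref{sec:countable}, we show that a finite $D$-order can be enlarged to
a finite $D$-order over which a given ideal becomes projective. The enlargement
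is given by a formula involving a generic reduced norm, so that no patching is
needed. We deduce that \textit{if $F$ is countable, then every finite $D$-order
lies in a semihereditary maximal $D$-order} (Theorem~\ref{thm:countable}). This
covers all Pr\"{u}fer domains in finitely generated fields, in every
characteristic. If in addition $D$ has Krull dimension one, we obtain a
Pr\"{u}fer order (Theorem~\ref{thm:dim-one}).

In Section~\ref{sec:tame}, we prove that \textit{the conclusion of
Theorem~\ref{thm:countable} holds for $F$ of any cardinality if the exponent of
$Q$ is a unit of $D$} (Theorem~\ref{thm:tame}). Kauta \cite{K1} showed that
tamely ramified and defectless crossed-product orders over valuation rings are
semihereditary when the cocycle takes unit values. Using the Merkurjev--Suslin
theorem, we find in the Brauer class of $Q$ a crossed product that is of this
kind at all maximal ideals of $D$ at once.

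In Section~\ref{sec:example}, we construct, \textit{for every prime $p$, a
one-dimensional B\'{e}zout domain $D$ of characteristic $p$ and cardinality
$\aleph_1$, and a division algebra of degree $p$ containing no right or left
semihereditary order with center $D$} (Theorem~\ref{thm:example}). This
strengthens Gr\"{a}ter's conclusion from Pr\"{u}fer orders to semihereditary
orders, and it does so in the least possible cardinality.

\section{Preliminaries and general results}
\label{sec:general}

Since $D$ is integrally closed, an element of $Q$ is integral over $D$ if and only
if its reduced characteristic polynomial has coefficients in $D$. This can be
tested at the maximal ideals of $D$. We shall often use the following case of
Shirshov's theorem (see \cite[\S 4.2]{Ro}).

\begin{lemma} \label{lem:Shirshov}
Let $q_1,\ldots,q_r\in Q$. If every word in $q_1,\ldots,q_r$ is integral over $D$,
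then $D[q_1,\ldots,q_r]$ is a finitely generated $D$-module. In particular, all
its elements are integral over $D$.
\end{lemma}

Thus a finite subset of a $D$-order $A$ generates a $D$-algebra that is finitely
generated as a module, and consequently $M_r(A)$ is a $D$-order in $M_r(Q)$.
Finite $D$-orders exist: take $D+\sum_iDe_i$, where $\{e_i\}$ is a basis of $Q$
scaled so that its structure constants lie in $D$. By Zorn's Lemma, every
$D$-order lies in a maximal one.

\begin{lemma} \label{lem:criterion}
Let $A$ be an order in $Q$, and let $E$ denote a finite subset of $Q$ with
$1\in E$. Then:
\begin{enumerate}
\item The right $A$-module $EA=\sum_{e\in E}eA$ is projective if and only if there
are elements $q_e\in Q$ such that $\sum_{e\in E}eq_e=1$ and $q_eE\subseteq A$ for
all $e\in E$. In that case $EB$ is a projective $B$-module for every order
$B\supseteq A$.
\item $A$ is right semihereditary if and only if $EA$ is projective for every $E$.
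\item If $A$ is right semihereditary, then so is every order containing $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $EAF=Q$, every $A$-linear map $EA\to A$ is left multiplication by an element
of $Q$. So (1) is the dual basis lemma.

A nonzero element of $D$ multiplies $EA$ into $A$, which gives one half of (2).
Conversely, let $I$ be a finitely generated right ideal of $A$. Write
$IF=\varepsilon Q$ with $\varepsilon$ idempotent, and choose $0\neq d\in D$ with
$d(1-\varepsilon)\in A$. The right ideal $I'=I\oplus d(1-\varepsilon)A$ spans $Q$,
so it contains some $0\neq c\in D$. Then $c^{-1}I'$ has the form $EA$. Hence $I'$
and its summand $I$ are projective. Part (3) follows from (1) and (2).
\end{proof}

\begin{lemma} \label{lem:Morita}
Suppose that an algebra $Q'$ Brauer equivalent to $Q$ contains a semihereditary
(respectively right semihereditary) $D$-order $A'$. Then every finite $D$-order
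$\Lambda$ in $Q$ lies in a semihereditary (respectively right semihereditary)
maximal $D$-order.
\end{lemma}

\begin{proof}
Write $Q=\End_{Q'}(M)$, where $M$ is a finitely generated right $Q'$-module. Choose
a finitely generated $A'$-submodule $P_0$ with $P_0F=M$, and let $P=\Lambda P_0$.
Then $P$ is a finitely generated $A'$-module that embeds in a free one, so it is
projective. The ring $A=\{q\in Q\mid qP\subseteq P\}$ is an order containing
$\Lambda$, and $A\cong\End_{A'}(P)\cong\varepsilon M_r(A')\varepsilon$ for some $r$
and some idempotent $\varepsilon$. So $A$ is a $D$-order. Being right, or left,
semihereditary passes to matrix rings and to corner rings. By
Lemma~\ref{lem:criterion}(3) and its left-hand version, any maximal $D$-order
containing $A$ will do.
\end{proof}

The next lemma collects some familiar facts about rank one.

\begin{lemma} \label{lem:rank-one}
Let $V$ be a valuation ring of $F$ of rank one, and let $B$ be an order in $Q$
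with center $V$. Then:
\begin{enumerate}
\item $B$ is integral over $V$.
\item An element $q\in B$ is a unit of $B$ if and only if $\Nrd(q)\in U(V)$.
\item $J(V)B\subseteq J(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis of $Q$. As $Q\otimes_FQ^{\mathrm{op}}\cong\End_F(Q)$, each coordinate
function $\lambda:Q\to F$ has the form $q\mapsto\sum_ia_iqa_i'$ with
$a_i,a_i'\in Q$. Hence $d\lambda(B)\subseteq B\cap F=V$ for some $0\neq d\in V$.
Extend the valuation to an algebraic closure of $F$, and regard $q\in B$ as a
matrix over that field. The entries of all the powers of $q$ have values bounded
from below. Since the rank is one, the eigenvalues of $q$ have non-negative
value, and (1) follows. Part (2) follows from (1) and the Cayley--Hamilton
theorem. An element of $J(V)B$ has the form $cq$ with $c\in J(V)$ and $q\in B$, and
$\Nrd(1+cq)\in 1+J(V)$ by (1). This proves (3).
\end{proof}

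\section{The case when $F$ is countable}
\label{sec:countable}

Let $n$ be the degree of $Q$. Let $X_1,\ldots,X_m$ be $n\times n$ matrices whose
entries are independent commuting indeterminates, and let $X$ be the set of these
entries. For a field $L$ and a tuple $a=(a_1,\ldots,a_m)\in M_n(L)^m$, put
$$u(a)=\sum_{i=1}^ma_i\otimes X_i\in M_{n^2}(L[X]),\qquad \nu(a)=\det u(a),$$
and let $u^{\sharp}(a)$ be the adjugate of $u(a)$. We regard $u(a)$ and
$u^{\sharp}(a)$ as $n\times n$ matrices over $M_n(L)[X]$, so that the
$(r,s)$-entry of $u(a)$ is $\sum_ia_i(X_i)_{rs}$. Let $\nu_{\alpha}(a)\in L$ be the
coefficients of $\nu(a)$, and let $c_{\beta}(a)\in M_n(L)$ be the coefficients of
the entries of $u^{\sharp}(a)$. These are two finite families, given by universal
polynomials over $\mathbb{Z}$ in the entries of the $a_i$. Comparing coefficients
in the $(1,1)$-entry of $u(a)u^{\sharp}(a)=\nu(a)$, we see that
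\begin{equation} \label{eq:adjugate}
\nu_{\alpha}(a)\in\sum_{i,\beta}\mathbb{Z}\,a_ic_{\beta}(a)
\quad\text{for every }\alpha.
\end{equation}
For $g,h\in GL_n(L)$, write $gah=(ga_1h,\ldots,ga_mh)$ and $\delta=\det(gh)^n$. Then
\begin{equation} \label{eq:covariance}
\nu_{\alpha}(gah)=\delta\,\nu_{\alpha}(a),\qquad
c_{\beta}(gah)=\delta\,h^{-1}c_{\beta}(a)g^{-1}.
\end{equation}

We need one result from invariant theory. It combines the description of the null
cone for the action of $SL_n\times SL_n$ on tuples of matrices \cite{BD} with the
degree bound of Derksen and Makam \cite[Theorem 1.8]{DM}. It holds in every
characteristic, and is trivial for $n=1$.

\begin{theorem} \label{thm:DM}
Let $k$ be an algebraically closed field and let $a\in M_n(k)^m$. If $\nu(a)=0$,
then there are subspaces $W,W'$ of $k^n$ such that $\dim W'<\dim W$ and
$a_iW\subseteq W'$ for all $i$.
\end{theorem}

The first half of the next proof is the usual semistable reduction over a
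discrete valuation ring (DVR). It goes back to Langton \cite{L}, and appears for
linear matrices in Hirai's work \cite{Hi}.

\begin{lemma} \label{lem:words}
Let $V$ be a valuation ring of $L$, of any rank, and let $a\in M_n(L)^m$ satisfy
$\nu(a)\neq 0$. Choose $\alpha$ so that $\nu_{\alpha}(a)$ has the least value among
the coefficients of $\nu(a)$. Then every word in the matrices
$$z_{\beta,i}(a)=\nu_{\alpha}(a)^{-1}c_{\beta}(a)a_i$$
has a characteristic polynomial with coefficients in $V$.
\end{lemma}

\begin{proof}
By (\ref{eq:covariance}), replacing $a$ by $gah$ does not affect the choice of
$\alpha$, and conjugates all the $z_{\beta,i}(a)$ by $h$. We may therefore make such
replacements freely.

First, suppose that $V$ is a DVR, with valuation $v$ and uniformizer $\pi$. After
passing to a larger DVR that dominates $V$ \cite[Theorem 29.1]{Ma}, we may assume
that $\overline{V}$ is algebraically closed. Consider the pairs $(g,h)$ for which
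$gah\in M_n(V)^m$. Each satisfies $\det(gh)^n\nu_{\alpha}(a)\in V$, so one of them
makes $v(\det(gh))$ least. Replace $a$ by the corresponding $gah$, and let
$\overline{a}$ be its reduction modulo $\pi$.

Suppose $\nu(\overline{a})=0$. By Theorem~\ref{thm:DM}, after multiplying on both
sides by elements of $GL_n(V)$, there are integers $r'<r$ such that, in each $a_i$,
the entries in the first $r$ columns and the last $n-r'$ rows are divisible by
$\pi$. Divide the first $r$ columns by $\pi$ and multiply the first $r'$ rows by
$\pi$. The tuple stays in $M_n(V)^m$, while $v(\det(gh))$ drops by $r-r'$, a
contradiction. Hence $\nu_{\alpha}(a)\in U(V)$, and all the $z_{\beta,i}(a)$ lie in
$M_n(V)$. This proves the lemma for a DVR.

Now let $V$ be arbitrary. After scaling, $a\in M_n(V)^m$. Let $y$ be an $m$-tuple of
generic $n\times n$ matrices, let $R_0$ be the polynomial ring over $\mathbb{Z}$ in
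their entries, and put
$$R=R_0[\,\nu_{\gamma}(y)/\nu_{\alpha}(y)\mid\text{all }\gamma\,]
\ \subseteq\ R_1=R_0[1/\nu_{\alpha}(y)].$$
The specialization $y\mapsto a$ defines a homomorphism $\phi:R_1\to L$, and
$\phi(R)\subseteq V$ by the choice of $\alpha$. Let $\chi\in R_1$ be a coefficient of
the characteristic polynomial of a word in the $z_{\beta,i}(y)$. In any DVR of the
quotient field of $R$ that contains $R$, the coefficient $\nu_{\alpha}(y)$ has the
least value, so that DVR contains $\chi$. As $R$ is a finitely generated domain over
$\mathbb{Z}$, the intersection of these DVRs is the integral closure of $R$. So
$\chi$ is integral over $R$. Therefore $\phi(\chi)$ is integral over $V$, and lies in
$V$.
\end{proof}

Now let $a\in Q^m$. Choose a splitting field $L$ of $Q$, and identify
$Q\otimes_FL$ with $M_n(L)$. The characteristic polynomial of $u(a)$ is its reduced
characteristic polynomial in $M_n(Q)\otimes_FF(X)$, so it has coefficients in
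$F[X]$. The adjugate is a polynomial in $u(a)$ and these coefficients. Hence
$\nu_{\alpha}(a)\in F$ and $c_{\beta}(a)\in Q$.

The following proposition is the main step, and $F$ may have any cardinality in it.
It is an analogue, for orders, of making a module flat by blowing up \cite{RG}.

\begin{proposition} \label{prop:flatten}
Let $\Lambda$ be a finite $D$-order in $Q$, and let $E$ be a finite subset of $Q$
with $1\in E$. Then there is a finite $D$-order $\Lambda'\supseteq\Lambda$ such that
$E\Lambda'$ is a projective $\Lambda'$-module.
\end{proposition}

\begin{proof}
Let $I=E\Lambda$, and let $a_1=1,a_2,\ldots,a_m$ generate $I$ as a $D$-module.
Setting $X_1=1$ and $X_i=0$ for $i>1$ shows that $\nu(a)\neq 0$. Since $D$ is a
Pr\"{u}fer domain, the fractional ideal $N=\sum_{\alpha}D\nu_{\alpha}(a)$ is
invertible. Put
$$I'=\sum_{\beta}N^{-1}c_{\beta}(a),$$
and let $\Lambda'$ be the ring generated by $\Lambda$ and $I'I$. By
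(\ref{eq:adjugate}) we have $D=NN^{-1}\subseteq II'$, so $1=\sum_ia_iq_i$ with
$q_i\in I'$. Since $q_iI\subseteq\Lambda'$, the module
$E\Lambda'=\sum_ia_i\Lambda'$ is projective by Lemma~\ref{lem:criterion}(1). It
remains to show that $\Lambda'$ is a finitely generated $D$-module.

Let $Z$ be the finite set of elements $dc_{\beta}(a)a_i$, where $d$ runs through a
finite set of generators of $N^{-1}$. It generates $I'I$ as a $D$-module. Let $\m$
be a maximal ideal of $D$, let $V$ be a valuation ring of $L$ lying over $D_{\m}$,
and choose $\alpha$ as in Lemma~\ref{lem:words}. Then
$N^{-1}D_{\m}=\nu_{\alpha}(a)^{-1}D_{\m}$, so each word in $Z$ is a
$D_{\m}$-multiple of a word in the $z_{\beta,i}(a)$. Its reduced characteristic
polynomial therefore has coefficients in $V\cap F=D_{\m}$. As $\m$ was arbitrary,
every word in $Z$ is integral over $D$. By Lemma~\ref{lem:Shirshov}, so is every
element of $D[Z]$.

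Let $Y$ be a finite set of generators of the $D$-module $\Lambda$, and let $w$ be a
word in $Y\cup Z$. If no letter of $w$ is from $Z$, then $w\in\Lambda$. Otherwise,
some cyclic permutation of $w$ begins with a letter from $Z$. That permutation lies
in $D[Z]$, because $I'I\Lambda=I'I$, and it has the same reduced characteristic
polynomial as $w$. In both cases $w$ is integral over $D$. By
Lemma~\ref{lem:Shirshov} again, $\Lambda'=D[Y\cup Z]$ is a finite $D$-order.
\end{proof}

\begin{theorem} \label{thm:countable}
Suppose $F$ is countable. Then every finite $D$-order in $Q$ lies in a
semihereditary maximal $D$-order.
\end{theorem}

\begin{proof}
Let $\Lambda_0$ be a finite $D$-order, and let $E_1,E_2,\ldots$ be the finite subsets
of $Q$ that contain $1$. Apply Proposition~\ref{prop:flatten} alternately to $Q$ and
to $Q^{\mathrm{op}}$. This gives finite $D$-orders
$\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ such that $E_k\Lambda_{2k-1}$ is a
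projective right $\Lambda_{2k-1}$-module and $\Lambda_{2k}E_k$ is a projective left
$\Lambda_{2k}$-module, for every $k\geq 1$. Their union is a $D$-order. By
Lemma~\ref{lem:criterion} and its left-hand version, any maximal $D$-order
containing it is semihereditary.
\end{proof}

For general $D$, Gr\"{a}ter's example \cite{G2} rules out an extension theorem for
Pr\"{u}fer orders. For countable domains of dimension one, the question in
\cite{MMU} does have a positive answer.

\begin{theorem} \label{thm:dim-one}
Suppose $F$ is countable and $D$ has Krull dimension one. Then every finite
$D$-order in $Q$ lies in a $D$-order that is a Pr\"{u}fer order.
\end{theorem}

\begin{proof}
Let $\Lambda$ and $E$ be as in Proposition~\ref{prop:flatten}. We claim that there
is a finite $D$-order $\Lambda'\supseteq\Lambda$ such that, for each maximal ideal
$\m$, we have $E\Lambda'_{\m}=q\Lambda'_{\m}$ for some $q\in U(Q)$ depending on $\m$.

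Fix $\m$, and let $B$ be a Dubrovin valuation ring with center $D_{\m}$
\cite{BG,Du}. It is a $D_{\m}$-order by Lemma~\ref{lem:rank-one}. Since $B$ is
B\'{e}zout, $\Lambda B=yB$ for some $y\in U(Q)$, and then
$\Lambda\subseteq yBy^{-1}$. So we may assume that $\Lambda\subseteq B$. Likewise
$EB=qB$, where $q=\sum_{e\in E}eb_e\in U(Q)$ and $b_e\in B$. The $D_{\m}$-algebra
generated by $\Lambda$, the $b_e$ and $q^{-1}E$ lies in $B$. It is therefore a finite
$D_{\m}$-order, and so a free $D_{\m}$-module. Let $M$ be the sum of $\Lambda$ and the
$D$-span of a basis of this order. Clearing finitely many denominators, we find
$s\in D\setminus\m$ such that $M[1/s]$ is a ring containing the $b_e$ and $q^{-1}E$.
Then $EM[1/s]=qM[1/s]$.

As $\m$ varies, finitely many of these elements, say $s_1,\ldots,s_r$, generate the
unit ideal. Let $M_1,\ldots,M_r$ be the corresponding modules, and choose
$0\neq d\in D$ with $dM_i\subseteq\Lambda$ for all $i$. In the zero-dimensional (or
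zero) ring $D/dD$, a power of $s_i$ generates the same ideal as some idempotent
$\eta_i$. Let $\varepsilon_i\in D$ be a lift of $\eta_i\prod_{k<i}(1-\eta_k)$. Modulo
$d$, the $\varepsilon_i$ are orthogonal idempotents with sum $1$. Put
$$\Lambda'=\Lambda+\varepsilon_1M_1+\cdots+\varepsilon_rM_r.$$
If $d\notin\m$, then $\Lambda'_{\m}=\Lambda_{\m}=(M_i)_{\m}$ for all $i$. If $d\in\m$,
then exactly one $\varepsilon_i$ lies outside $\m$, and the others lie in $dD_{\m}$;
for this $i$ we have $s_i\notin\m$ and $\Lambda'_{\m}=(M_i)_{\m}$. In both cases
$\Lambda'_{\m}$ is a localization of one of the rings $M_i[1/s_i]$. Hence $\Lambda'$
is a ring, and the claim follows.

Now repeat the construction in Theorem~\ref{thm:countable}, with the claim in place
of Proposition~\ref{prop:flatten}, and let $A$ be the union of the chain. Each
module $I=EA$ is locally of the form $qA_{\m}$ with $q\in U(Q)$. Since $I$ is
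finitely generated, the formation of $I^{-1}=\{x\in Q\mid xI\subseteq A\}$ commutes
with localization. So $I^{-1}I=A$ and $1\in II^{-1}$, that is, $I$ is a
progenerator. Every finitely generated right ideal containing a unit of $Q$ is
isomorphic to such an $I$, and the same argument applies on the left.
\end{proof}

\section{The case when the exponent of $Q$ is a unit of $D$}
\label{sec:tame}

Let $K/F$ be a finite Galois extension with group $G$, and let $S$ be the integral
closure of $D$ in $K$, which is again a Pr\"{u}fer domain. For a normalized
two-cocycle $f:G\times G\to U(S)$, let $(K/F,G,f)=\sum_{\sigma\in G}Kx_{\sigma}$ be
the crossed-product algebra, in which $x_{\sigma}k=\sigma(k)x_{\sigma}$ and
$x_{\sigma}x_{\tau}=f(\sigma,\tau)x_{\sigma\tau}$. Put
$A_f=\sum_{\sigma\in G}Sx_{\sigma}$. Each element of $A_f$ lies in a subring
$\sum_{\sigma}S'x_{\sigma}$, with $S'$ a $G$-stable subalgebra of $S$ that is finitely
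generated as a $D$-module. So $A_f$ is a $D$-order.

When $D$ is a valuation ring, the following lemma is due to Kauta
\cite[Corollary 1 and Theorem 2(a)]{K1}. We prove it by Maschke's averaging
argument.

\begin{lemma} \label{lem:Maschke}
If $\Tr_{K/F}(s)=1$ for some $s\in S$, then $A_f$ is semihereditary.
\end{lemma}

\begin{proof}
Let $I$ be a finitely generated right ideal, and let $\pi:A_f^{\,r}\to I$ be an
epimorphism. As a right $S$-module, $I$ is finitely generated and torsion-free,
hence projective. Let $\rho$ be an $S$-linear section of $\pi$, and put
$$\rho'(y)=\sum_{\sigma\in G}\rho(yx_{\sigma})\,s\,x_{\sigma}^{-1}.$$
Then $\pi\rho'(y)=y\sum_{\sigma}\sigma(s)=y$, and $\rho'$ is $S$-linear. For
$\tau\in G$, write $x_{\tau}x_{\sigma}=x_{\tau\sigma}c$ with $c\in U(S)$. Then
$\rho(yx_{\tau}x_{\sigma})sx_{\sigma}^{-1}
=\rho(yx_{\tau\sigma})sx_{\tau\sigma}^{-1}x_{\tau}$, so
$\rho'(yx_{\tau})=\rho'(y)x_{\tau}$. Thus $\rho'$ is an $A_f$-linear section, and $I$
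is projective. For left ideals, use
$y\mapsto\sum_{\sigma}x_{\sigma}s\rho(x_{\sigma}^{-1}y)$ instead.
\end{proof}

\begin{theorem} \label{thm:tame}
Suppose the exponent $e$ of $Q$ is a unit of $D$. Then every finite $D$-order in $Q$
lies in a semihereditary maximal $D$-order.
\end{theorem}

\begin{proof}
Let $\zeta$ be a primitive $e^{\mathrm{th}}$ root of unity, and let $F'=F(\zeta)$. By
the Merkurjev--Suslin theorem \cite{MS}, $Q\otimes_FF'$ is Brauer equivalent to a
tensor product of symbol algebras $(a_i,b_i)_{\zeta}$ of degree $e$. Let $K'$ be
obtained from $F'$ by adjoining $e^{\mathrm{th}}$ roots of all the $F$-conjugates of
the $a_i$. Then $K'/F$ is a Galois extension, with group $G'$ say, and $K'$ splits
$Q$. So $Q$ is Brauer equivalent to $(K'/F,G',g)$ for some normalized two-cocycle
$g$ with values in $U(K')$. As $Q$ has exponent $e$, there are
$c_{\sigma}\in U(K')$, with $c_1=1$, such that
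$$g(\sigma,\tau)^e=c_{\sigma}\sigma(c_{\tau})c_{\sigma\tau}^{-1}
\quad\text{for all }\sigma,\tau\in G'.$$

Let $K$ be obtained from $K'$ by adjoining $e^{\mathrm{th}}$ roots of all the
$F$-conjugates of the $c_{\sigma}$. It is Galois over $F$, with group $G$ say. For
$\sigma\in G$, let $\sigma'$ be its restriction to $K'$, and choose $d_{\sigma}\in K$
with $d_{\sigma}^e=c_{\sigma'}$ and $d_1=1$. The normalized two-cocycle
$$f(\sigma,\tau)=g(\sigma',\tau')\,d_{\sigma}^{-1}\sigma(d_{\tau})^{-1}d_{\sigma\tau}$$
is cohomologous to the inflation of $g$, so $(K/F,G,f)$ is Brauer equivalent to $Q$.
Further, $f^e=1$. Hence $f$ takes its values in $U(S)$, where $S$ is the integral
closure of $D$ in $K$.

It remains to find an element of $S$ of trace one. Let $h\in D[T]$ be the minimal
polynomial of $\zeta$, of degree $r$. Since $h$ divides $T^e-1$ in $D[T]$, the
element $h'(\zeta)$ divides $e\zeta^{e-1}$ in $S$, and so it is a unit. By Euler's
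formula, $\Tr_{F'/F}(\zeta^{r-1}/h'(\zeta))=1$. The degree $[K:F']$ divides a power
of $e$, so it is a unit of $D$. Thus $s=\zeta^{r-1}/([K:F']h'(\zeta))$ lies in $S$,
and $\Tr_{K/F}(s)=1$. By Lemma~\ref{lem:Maschke}, $A_f$ is semihereditary, and the
theorem follows from Lemma~\ref{lem:Morita}.
\end{proof}

\begin{corollary} \label{cor:examples}
If $D$ contains $\mathbb{Q}$, or if $F$ is finitely generated over its prime field,
then every central simple $F$-algebra contains a semihereditary maximal $D$-order.
\end{corollary}

The corollary applies, for instance, to real holomorphy rings and to the ring of
integer-valued polynomials over $\mathbb{Z}$.

\section{A division algebra without semihereditary orders}
\label{sec:example}

We now show that the hypotheses of Theorems~\ref{thm:countable} and~\ref{thm:tame}
cannot both be dropped. At one maximal ideal of our domain there will be only one
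semihereditary order. A countable set of its generators must then lie in the
localization at some other maximal ideal, and there these generators will be
incompatible with semiheredity.

Fix a prime $p$. We start from the classical Artin--Schreier extension with defect.
Let $K_0$ be the perfect closure of the rational function field
$\mathbb{F}_p(\theta)$, and let $\theta_r=\theta^{1/p^r}$. Let $v_0$ be the valuation
on $K_0$ with $v_0(\theta)=-1$, and let $S_0$ be its valuation ring. The rule
$\sigma(\theta_r)=\theta_r+1$ defines an automorphism of order $p$ that preserves
$v_0$. Its fixed field $F_0$ contains the elements $\theta_r^p-\theta_r$. So $F_0$ and
$K_0$ both have value group $\mathbb{Z}[1/p]$ and residue field $\mathbb{F}_p$. Fix
$t\in F_0$ with $v_0(t)=1$. We note that
\begin{equation} \label{eq:trace}
\Tr_{K_0/F_0}(\theta_r^{p-1})=\sum_{c\in\mathbb{F}_p}(\theta_r+c)^{p-1}=-1,
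\qquad v_0(\theta_r^{p-1})=-\frac{p-1}{p^r}.
\end{equation}

Let $\Omega$ be a set of cardinality $\aleph_1$, and let $b$ and $x_{\omega}$
$(\omega\in\Omega)$ be independent indeterminates fixed by $\sigma$. Put
$$K=K_0(b,x_{\omega}\mid\omega\in\Omega),\qquad
F=F_0(b,x_{\omega}\mid\omega\in\Omega),$$
and let $Q$ be the cyclic algebra
$$Q=K\oplus Kj\oplus\cdots\oplus Kj^{p-1},\qquad jk=\sigma(k)j,\qquad j^p=b.$$

Let $v_{\infty}$ be the Gauss extension of $v_0$ to $K$ with respect to $b$ and the
$x_{\omega}$; that is, the value of a polynomial in these variables is the least
value of its coefficients. For $\omega\in\Omega$, replacing $b$ by
$y_{\omega}=(b-x_{\omega}^p)/t$ gives another system of independent variables
generating $F$ over $F_0$. Let $v_{\omega}$ be the Gauss extension of $v_0$ with
respect to that system.

For $i\in\Omega\cup\{\infty\}$, let $S_i$ and $V_i$ be the valuation rings of $v_i$ in
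$K$ and in $F$. The valuation $v_i$ is $\sigma$-invariant, and $v_i(b)=0$. The rings
$S_i$ and $V_i$ have the same value group $\mathbb{Z}[1/p]$ and the same residue
field, which is purely transcendental over $\mathbb{F}_p$. In
$\overline{V}_{\omega}$ we have $\overline{b}=\overline{x}_{\omega}^{\,p}$, so
$\overline{b}$ and the $\overline{x}_{\omega'}$ with $\omega'\neq\omega$ are
algebraically independent over $\mathbb{F}_p$. Therefore
\begin{equation} \label{eq:limit}
v_{\omega}(z)=v_{\infty}(z)\quad\text{for all }
z\in K_0(b,x_{\omega'}\mid\omega'\neq\omega).
\end{equation}
Finally, let
$$D=V_{\infty}\cap\bigcap_{\omega\in\Omega}V_{\omega}.$$

The use of two forms of coprime degrees in the next proof is a standard device for
holomorphy rings (see \cite{Rq}).

\begin{lemma} \label{lem:D}
The ring $D$ is a B\'{e}zout domain of Krull dimension one and cardinality
$\aleph_1$, with quotient field $F$. Each $V_i$ is the localization of $D$ at
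$\m_i=D\cap J(V_i)$.
\end{lemma}

\begin{proof}
Let $0\neq z\in F$. Since $z$ involves only finitely many of the $x_{\omega}$, it
follows from (\ref{eq:limit}) that $v_i(z)$ takes only finitely many values as $i$
varies. So $t^Nz\in D$ for large $N$. Hence $D$ has quotient field $F$ and
cardinality $\aleph_1$.

Let $f_2$ and $f_3$ be irreducible binary forms over $\mathbb{F}_p$ of degrees $2$ and
$3$. They have no nontrivial zero over any $\overline{V}_i$. So, for nonzero
$y,z\in D$, we have $v_i(f_r(y,z))=r\min(v_i(y),v_i(z))$. The element
$g=f_3(y,z)/f_2(y,z)$ thus satisfies $v_i(g)=\min(v_i(y),v_i(z))$ for all $i$. Then
$y/g$ and $z/g$ lie in $D$, and the ideal they generate contains the unit
$f_2(y/g,z/g)$. Hence $yD+zD=gD$, and $D$ is B\'{e}zout. Its valuation overrings
$V_i$ are therefore localizations.

Let $P$ be a nonzero prime ideal. It contains a power of $t$, hence $t$ itself. Let
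$z\in D\setminus P$, and choose $N$ so that $Nv_i(z)\geq 1$ whenever $v_i(z)>0$. Write
$z^ND+tD=gD$. Then $g\notin P$, so $t/g\in P$. Also $v_i(t/g)=0$ whenever $v_i(z)>0$,
so $zD+(t/g)D=D$. Thus $P$ is maximal. As $t\notin U(D)$, the dimension is one.
\end{proof}

Consider the crossed-product orders
$$B_i=S_i\oplus S_ij\oplus\cdots\oplus S_ij^{p-1}.$$
The center of $B_i$ is $V_i$, so Lemma~\ref{lem:rank-one} applies to it. Since
$J(S_i)=J(V_i)S_i$, and $\sigma$ acts trivially on the residue field,
\begin{equation} \label{eq:residue}
B_i/J(V_i)B_i\cong\overline{V}_i[T]/(T^p-\overline{b}).
\end{equation}
An element of $S_i$ can be written as $g/h$, where $g$ and $h$ are polynomials in the
variables defining $v_i$, the coefficients of $h$ lie in $F_0$, and $v_i(h)=0$. The
coefficients of $g$ then lie in $S_0$. Hence $S_i=V_iS_0$, and \textit{every $B_i$ is
generated as a $V_i$-algebra by the same countable set} $C=S_0\cup\{j\}$.

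Kauta \cite[Theorem 2.6(2)]{K2} showed that, when $J(V)$ is not principal, a
crossed-product order $B$ over a valuation ring $V$ is semihereditary exactly when
$J(B)=J(V)B$. By (\ref{eq:residue}), this condition holds for $B_{\infty}$ and fails
for $B_{\omega}$. The next two lemmas give the sharper, one-sided statements that we
need.

\begin{lemma} \label{lem:infinity}
The algebra $Q$ is a division algebra. If $A$ is a right or left semihereditary order
in $Q$ with center $V_{\infty}$, then $A=B_{\infty}$.
\end{lemma}

\begin{proof}
Since $\overline{b}$ is not a $p^{\mathrm{th}}$ power in $\overline{V}_{\infty}$, the
ring (\ref{eq:residue}) is a field for $i=\infty$. By Lemma~\ref{lem:rank-one}(3),
every element of $B_{\infty}\setminus J(V_{\infty})B_{\infty}$ is a unit of
$B_{\infty}$. As $K$ and $F$ have the same value group, each nonzero $q\in Q$ is such
a unit times an element $c\in F$. So $Q$ is a division algebra. Put
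$w(q)=v_{\infty}(\Nrd(q))=pv_{\infty}(c)$. Then $q\in B_{\infty}$ if and only if
$w(q)\geq 0$, and $w(1-q)=0$ whenever $w(q)>0$.

By Lemma~\ref{lem:rank-one}, we have $A\subseteq B_{\infty}$, and each $q\in A$ with
$w(q)=0$ is a unit of $A$. Suppose $A$ is right semihereditary, and let
$z\in B_{\infty}\setminus\{0,1\}$. Lemma~\ref{lem:criterion}, applied to
$\{1,z^{-1}\}$, gives $q,q'\in Q$ with
$$q+z^{-1}q'=1\qquad\text{and}\qquad q,\ q',\ qz^{-1},\ q'z^{-1}\in A.$$
If $w(q)=0$, then $z^{-1}=q^{-1}(qz^{-1})\in A$. This forces $w(z)=0$, so $z\in A$.
Otherwise $w(q'z^{-1})=w(z^{-1}q')=w(1-q)=0$, and $z=(q'z^{-1})^{-1}q'\in A$. Hence
$A=B_{\infty}$. The left-hand case is symmetric.
\end{proof}

Maximal orders over valuation rings that are not semihereditary were found by
Morandi \cite[Theorem 5.7]{Mo}. The $B_{\omega}$ are orders of this kind.

\begin{lemma} \label{lem:omega}
Let $\omega\in\Omega$. Then:
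\begin{enumerate}
\item No other order with center $V_{\omega}$ contains $B_{\omega}$.
\item $B_{\omega}$ is neither right nor left semihereditary.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $\omega$ from $v$, $V$, $S$, $B$, $x$ and $y$.

(1) Let $A\supseteq B$ be an order with center $V$. By Lemma~\ref{lem:rank-one}(1),
$\Trd(A)\subseteq V$. Let $z=\sum_{l=0}^{p-1}k_lj^l\in A$, and suppose $v(k_l)<0$ for
some $l$. Choose $\lambda\in F_0$ with $v(k_l)<v(\lambda)<0$. By (\ref{eq:trace}), the
element $s=\lambda\theta_r^{p-1}/k_l$ lies in $S$ for large $r$. Since $j\in U(B)$, we
have $szj^{-l}\in A$. But
$$\Trd(szj^{-l})=\Tr_{K/F}(sk_l)=-\lambda\notin V,$$
a contradiction. So $A=B$.

(2) Here the ring (\ref{eq:residue}) is $\overline{V}[T]/(T-\overline{x})^p$, so $B$
is a local ring by Lemma~\ref{lem:rank-one}(3). Let $z=j-x$. Then $z\notin J(V)B$,
and $\Nrd(z)=b-x^p=ty$ has value $1$. Choose $c\in F_0$ with $0<v(c)<1/p$, and suppose
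that $I=zB+cB$ is projective. Then $I$ is free, and its rank is one because $IF=Q$.
By Nakayama's Lemma, $I=cB$ or $I=zB$. The first is impossible since $z\notin J(V)B$.
The second is impossible since $v(\Nrd(c))=pv(c)<1=v(\Nrd(z))$. The same argument
applies to $Bz+Bc$.
\end{proof}

\begin{theorem} \label{thm:example}
For every prime $p$, there are a one-dimensional B\'{e}zout domain $D$ of
characteristic $p$ and cardinality $\aleph_1$, and a cyclic division algebra $Q$ of
degree $p$ over its quotient field, such that no algebra Brauer equivalent to $Q$
contains a right or left semihereditary order with center $D$.
\end{theorem}

\begin{proof}
Take $D$ and $Q$ as above. Suppose first that $Q$ contains a right semihereditary
order $A$ with center $D$. Each localization $A_{\m_i}$ has center $V_i$, and is right
semihereditary by Lemma~\ref{lem:criterion}(3). By Lemma~\ref{lem:infinity},
$A_{\m_{\infty}}=B_{\infty}\supseteq C$. So for each $c\in C$ there is an $s_c\in D$
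with $v_{\infty}(s_c)=0$ and $s_cc\in A$.

The set $C$ is countable, and each $s_c$ involves only finitely many of the
$x_{\omega}$. Since $\Omega$ is uncountable, some $x_{\omega}$ occurs in none of them.
By (\ref{eq:limit}), $v_{\omega}(s_c)=0$ for all $c\in C$. Hence
$C\subseteq A_{\m_{\omega}}$, and so $B_{\omega}\subseteq A_{\m_{\omega}}$. By
Lemma~\ref{lem:omega}(1) these two orders are equal, which contradicts
Lemma~\ref{lem:omega}(2).

Now let $A'$ be a right semihereditary order with center $D$ in an algebra Brauer
equivalent to $Q$. As $D$ has dimension one, Lemma~\ref{lem:rank-one}(1) applies at
every maximal ideal and shows that $A'$ is a $D$-order. By Lemma~\ref{lem:Morita},
$Q$ contains a right semihereditary $D$-order, which we have just excluded. The
left-hand case is symmetric.
\end{proof}

\begin{remark} \label{rem:sharp}
By Theorem~\ref{thm:countable}, there is no such example of smaller cardinality. By
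Theorem~\ref{thm:tame}, in any such example the exponent of $Q$ is divisible by a
residue characteristic of $D$. Since Pr\"{u}fer orders are semihereditary, the
example also shows that countability cannot be removed from
Theorem~\ref{thm:dim-one}. We do not have a criterion that decides, for an
individual pair $(D,Q)$ outside the two existence theorems, whether a semihereditary
$D$-order exists.
\end{remark}

\end{document}
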